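# Sharp and Adaptive Estimation of the Reach of a Manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax rate for estimating the reach of a $d$-dimensional submanifold of $\mathbb R^D$ from $n$ independent points. For every real smoothness $\beta>2$, the rate is $n^{-(\beta-2)/d}$. Over manifolds that have a bottleneck, it is $n^{-\beta/d}$. This removes the logarithmic factors from the best known upper bounds. Tangent spaces are not observed, the density need not be bounded above, and no constant depends on $D$. We then construct a single estimator, with no tuning parameter, that attains the first rate for all $d$ and $\beta$. It also attains the second rate once the inverse reach exceeds the maximal curvature by a multiple of $(\log n/n)^{(\beta-2)/d}$. For $\beta\ge4$, this is the smallest separation that allows adaptation.

## 1. Introduction

### 1.1. Background and Related Work

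The reach $\tau_M$ of a set $M\subset\mathbb R^D$, due to Federer [8], is the width of the largest neighborhood of $M$ on which the nearest point projection is well defined. Most guarantees in geometric inference are stated in terms of it, and many algorithms take it as an input.

Its estimation was first studied by Aamari, Kim, Chazal, Michel, Rinaldo and Wasserman [1]. They showed that the reach of a closed submanifold comes from a point of maximal curvature (the local case) or from a bottleneck (the global case). In a $\mathcal C^3$ model with observed tangent spaces, they placed the minimax rate between $n^{-1/d}$ and $n^{-2/(3d-1)}$. They asked for matching bounds, for unknown tangent spaces, and for smoother models.

Berenfeld, Harvey, Hoffmann and Shankar [4] treated $\mathcal C^\beta$ models, for integers $\beta\ge3$, without tangent spaces. They proved the lower bounds $n^{-(\beta-2)/d}$ in general and $n^{-\beta/d}$ in the global case. The best upper bounds known to us are those of Aamari, Berenfeld and Levrard [2, Theorem 6.6], respectively
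$$(\log n/n)^{(\beta-2)/d}\qquad\text{and}\qquad(\log n/n)^{\beta/d}.$$
The second holds when the bottleneck and the curvature are separated by a fixed gap. Both assume a density bounded above, and the estimator is tuned with the parameters of the model. Consistency under much weaker assumptions is proved in [6], and [7] gives a tuning-free estimator of $M$ itself in a $\mathcal C^2$ model.

The estimators of [2, 4] first reconstruct all of $M$. The error of such a reconstruction is governed by the largest hole in the sample, and its logarithmic factor is known to be necessary in the $\mathcal C^2$ case [12]. We show that the reach does not incur this factor.

- **Exact rates.** The minimax rates are $n^{-(\beta-2)/d}$ and $n^{-\beta/d}$ for all real $\beta>2$, and the second requires no gap. Our deviation bounds are also optimal in the confidence level (Theorems 4.3 and 5.1). In the model of [1], the rate is $n^{-1/d}$, with or without tangent spaces.
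- **Adaptation.** One estimator attains both rates without knowing any parameter of the model, the second under a vanishing gap condition (Theorem 6.3). An adaptive estimator cannot do without such a condition (Proposition 6.4).

The inverse reach is a supremum, and we estimate it by a supremum of lower confidence bounds. A poorly sampled region then contributes a weak bound, which does no harm. The sample only has to be dense near the one or two points that realize the reach.

Several ingredients are borrowed. Reeve and Kabán [14] use lower confidence bounds to estimate the supremum of a regression function. Polynomial patches on manifolds come from Aamari and Levrard [3], and the control of a polynomial by its values on a net is the norming set method [9]. Our global statistic is a penalized form of the Federer quotient used in [1]. The main new step for adaptation is Lemma 6.1, which calibrates the error bars of all patches from the data without a union bound over the patches.

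### 1.2. Outline

Section 2 sets up the model, and Section 3 studies polynomial patches. The estimator is defined and analyzed in Section 4, and shown to be optimal in Section 5. Section 6 deals with unknown parameters, and Section 7 lists open questions. Proofs are collected in the Appendix.

## 2. Framework

### 2.1. Reach and Curvature

Throughout, $M$ is a compact connected $\mathcal C^2$ submanifold of $\mathbb R^D$, without boundary, of dimension $1\le d<D$. For a linear subspace $V$, we write $\pi_V$ for the orthogonal projection and $\mathcal B_V(u,r)$ for a closed ball in $V$. Multilinear maps carry the operator norm. If $\dim U=\dim V$, then $\|\pi_U-\pi_V\|$ is the largest distance from a unit vector of $V$ to $U$. An *$s$-net* of a set $B$ is a subset of $B$ that comes within distance $s$ of every point of $B$.

We use Federer's formula [8, Theorem 4.18],
$$\frac1{\tau_M}=\sup_{x\ne y\in M}\frac{2\operatorname{dist}(y-x,T_xM)}{\|y-x\|^2}.\tag{2.1}$$
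By [5], the geodesic distance satisfies $d_M(x,y)\le2\tau_M\arcsin(\|x-y\|/2\tau_M)$ when $\|x-y\|<2\tau_M$, and the angle between $T_xM$ and $T_yM$ is at most $d_M(x,y)/\tau_M$. Hence
$$\|\pi_{T_xM}-\pi_{T_yM}\|\le\|x-y\|/\tau_M.\tag{2.2}$$

Let $II_q$ be the second fundamental form at $q$, and set
$$\kappa_q=\max_{\|v\|=1}\|II_q(v,v)\|,\qquad\kappa_M=\max_{q\in M}\kappa_q,\qquad\Delta_M=\frac1{\tau_M}-\kappa_M\ge0.$$
We call $\Delta_M$ the *gap*. A *bottleneck* is a pair $q_1,q_2\in M$ with $\|q_1-q_2\|=2\tau_M$ whose midpoint is at distance $\tau_M$ from $M$. The vector $q_2-q_1$ is then normal to $M$ at both points.

**Theorem 2.1** ([1, Theorem 3.4]). *If $\Delta_M>0$, then $M$ has a bottleneck.*

### 2.2. Statistical Model and Loss

Fix a real number $\beta>2$, and let $k=\lceil\beta\rceil-1$.

**Definition 2.2.** The class $\mathcal M_\beta=\mathcal M_\beta(d,D,\tau_{\min},L)$ consists of the manifolds $M$ with $\tau_M\ge\tau_{\min}$ and the following property. For each $q\in M$, writing $T=T_qM$, there are $j$-linear maps $A_j:T^j\to T^\perp$ of norm at most $L$ such that
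$$\Big\|\pi_{T^\perp}z-\sum_{j=2}^kA_j(\pi_Tz,\dots,\pi_Tz)\Big\|\le L\|z\|^\beta\qquad\text{for all }z\in M-q.\tag{2.3}$$
The model $\mathcal Q_\beta$ consists of the distributions $Q$ whose support $M$ is in $\mathcal M_\beta$ and whose density with respect to the volume measure of $M$ is at least $f_{\min}>0$. For $\alpha\ge0$, the submodel $\mathcal Q_\beta^\alpha$ requires in addition that $M$ has a bottleneck and that $\Delta_M\ge\alpha$.

These classes contain the ones considered previously.

**Proposition 2.3.** *After a change of $L$ that does not depend on $D$:*

1. *$\mathcal M_3$ contains the class of [1], defined by $\tau_M\ge\tau_{\min}$ and $\|\gamma'''\|\le L$ for all unit speed geodesics $\gamma$;*
2. *for integer $\beta$, $\mathcal M_\beta$ contains the $\mathcal C^\beta$ class of [2, 3, 4];*
3. *$\mathcal M_{\beta'}$ contains $\mathcal M_\beta$ for $2<\beta'\le\beta$.*

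We observe an i.i.d. sample $X_1,\dots,X_n$ from $Q$, with $n\ge3$. As in [1], the loss is $|1/\hat\tau-1/\tau_M|^p$ for a fixed $p\ge1$, and we allow $\hat\tau=\infty$. The letters $c,C$ denote positive constants that may change from line to line. They may depend on $d,\beta,\tau_{\min},L,f_{\min},p$, and on the degree $m$ introduced below. They never depend on $D$, $n$ or $Q$.

## 3. Geometry of Polynomial Patches

Let $\mathbb Y$ consist of the first $\lceil n/2\rceil$ observations and $\mathbb Z$ of the others. The set $\mathbb Z$ is used only in Section 6. Fix an integer $m\ge2$ and put $\eta=1/(2m^2)$. The definitions make sense for every such $m$, while the results of Sections 3 and 4 assume $M\in\mathcal M_\beta$ and $m\ge k$. Consider the cylinders
$$\mathcal C(x,V,r)=\{y:\ \|\pi_V(y-x)\|\le r,\ \|\pi_{V^\perp}(y-x)\|\le r\}.$$

**Definition 3.1.** A *frame* is a triple $a=(x_a,V_a,r_a)$ such that:

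- $x_a\in\mathbb Y$, and $V_a$ is a $d$-dimensional space spanned by $d$ vectors of $\mathbb Y-x_a$;
- $r_a\in[1/n,1/4]$ is a power of $1/2$;
- with $B_a=\mathcal B_{V_a}(0,r_a)$ and $\mathcal C_a=\mathcal C(x_a,V_a,r_a)$, every point of the disc $x_a+B_a$ is within distance $\eta r_a$ of $\mathbb Y\cap\mathcal C_a$.

The frame is *small* if $r_a\le\tau_M/20$. It *sees* a point $q\in M$ if it is small and $\|q-x_a\|\le r_a/2$.

There are finitely many frames, and they are determined by the data. The last two notions serve only in the analysis.

Write $u_a(y)=\pi_{V_a}(y-x_a)$. The *patch* of $a$ is the polynomial $P_a:V_a\to V_a^\perp$ of degree at most $m$ that minimizes $\max_{y\in\mathbb Y\cap\mathcal C_a}\|\operatorname{res}_a(y)\|$, where
$$\operatorname{res}_a(y)=\pi_{V_a^\perp}(y-x_a)-P_a(u_a(y)).$$
Ties are broken by least $L^2(B_a)$ norm. All the statistics below are semialgebraic functions of the data, hence measurable.

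**Lemma 3.2.** *Let $x\in M$, $r\le\min(\tau_M/20,1/4)$ and $\|\pi_V-\pi_{T_xM}\|\le1/5$. Then*
$$M\cap\mathcal C(x,V,r)=\{x+u+g(u):u\in\mathcal B_V(0,r)\}$$
*for a $\mathcal C^2$ map $g$ with values in $V^\perp$ and $\|\mathrm d^2g\|\le\Lambda_0$. For each $u_0\in\mathcal B_V(0,r)$, there is a polynomial $H_{u_0}$ of degree at most $k$ that agrees with $g$ to second order at $u_0$ and satisfies*
$$\|g(u)-H_{u_0}(u)\|\le\Lambda_0\|u-u_0\|^\beta\qquad\text{on }\mathcal B_V(0,r).$$
*The constant $\Lambda_0$ depends only on $\beta$ and $L$. Every small frame satisfies the assumptions of this lemma.*

For a small frame $a$, let $g_a$ be this map. The errors of the patch are
$$E_{a,j}=\sup_{B_a}\|\mathrm d^j(g_a-P_a)\|,\qquad j=0,1,2.$$
From now on, $\Lambda=2^{\beta+2}m^4\Lambda_0$.

**Proposition 3.3.** *Every small frame satisfies $E_{a,j}\le\Lambda r_a^{\beta-j}$ for $j=0,1,2$.*

This bound is deterministic. Randomness only decides which frames exist.

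**Lemma 3.4.** *Fix $q\in M$, and let $r\in[1/n,c]$ be a power of $1/2$. With probability at least $1-Ce^{-cnr^d}$, some frame of radius $r$ sees $q$.*

## 4. Reach Estimator and its Analysis

A *site* is a pair $(a,u)$, where $a$ is a frame and $u\in B_a$. It defines a point $\hat y_{a,u}=x_a+u+P_a(u)$. Let $\hat T_{a,u}$ and $\hat\kappa_{a,u}$ be the tangent space and the maximal curvature of the graph of $P_a$ at this point.

Suppose that each frame is given *error bars* $\epsilon_{a,0},\epsilon_{a,1},\epsilon_{a,2}\ge0$. The *local score* of a site is
$$S_{\rm loc}=\hat\kappa_{a,u}-\epsilon_{a,2}-2\|\mathrm d_u^2P_a\|\,\epsilon_{a,1}.$$
For two sites $(a,u)$ and $(b,v)$, put $\hat w=\hat y_{b,v}-\hat y_{a,u}$, $\ell=\|\hat w\|$ and $\epsilon=\epsilon_{a,0}+\epsilon_{b,0}$. If $\ell\ge\max(r_a,r_b)$, their *global score* is
$$S_{\rm glob}=\frac{2(1-2\sigma^2)}{\ell+\epsilon},\qquad\text{where}\quad\sigma=\frac{\|\pi_{\hat T_{a,u}}\hat w\|}{\ell}+\epsilon_{a,1}+\frac{2\epsilon}{\ell}.$$
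The estimator is $\hat\tau=1/\hat K$, with
$$\hat K=\max\Big\{0,\ \ \sup\min\Big(S_{\rm loc},\frac1{20r_a}\Big),\ \ \sup\min\Big(S_{\rm glob},\frac1{20r_a},\frac1{20r_b}\Big)\Big\}.\tag{4.1}$$
The suprema run over the sites and over the pairs of sites that have a global score. Note that $0\le\hat K\le n/20$.

The truncation in (4.1) replaces the knowledge of $\tau_{\min}$. A term involving a frame that is not small is below $1/\tau_M$. For small frames, the truncation level is at least $1/\tau_M$.

We consider two conditions on the error bars, each required for all small frames and for $j=0,1,2$:
$$E_{a,j}\le\epsilon_{a,j}+2\Lambda\rho^{\beta-j},\tag{4.2}$$
$$\epsilon_{a,j}\le8m^4\Lambda r_a^{\beta-j}.\tag{4.3}$$
The first says that the error bars are valid up to a resolution $\rho\ge0$. The second says that they are not too wide.

### 4.1. Global Case

**Proposition 4.1.**

1. *If (4.2) holds with $\rho\le c$, then every global score formed from small frames is at most $1/\tau_M+C\rho^\beta$.*
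2. *If (4.3) holds, and the two points of a bottleneck are seen by frames of radius $r\le c$, then $\hat K\ge1/\tau_M-Cr^\beta$.*

Tangent spaces are known only to order $r^{\beta-1}$. This is enough because a bottleneck is normal to $M$, so the angular error enters through its square.

### 4.2. Local Case

**Proposition 4.2.**

1. *If (4.2) holds with $\rho\le1$, then every local score formed from a small frame is at most $\kappa_M+C\rho^{\beta-2}$.*
2. *If (4.3) holds, and $q$ is seen by a frame of radius $r$, then $\hat K\ge\kappa_q-Cr^{\beta-2}$.*

### 4.3. Deviation Bounds

Let $\hat\tau_0$ be the estimator with $m=k$ and $\epsilon_{a,j}=\Lambda r_a^{\beta-j}$. It uses $d$, $\beta$ and $L$, but neither $\tau_{\min}$ nor $f_{\min}$.

**Theorem 4.3.** *Let $Q\in\mathcal Q_\beta$. Almost surely, $\hat\tau_0\ge\tau_M$. For every $t\ge1$, with probability at least $1-e^{-t}$,*
$$\frac1{\tau_M}-\frac1{\hat\tau_0}\le\begin{cases}C(t/n)^{(\beta-2)/d}&\text{in all cases,}\\[2pt] C(t/n)^{\beta/d}&\text{if $M$ has a bottleneck.}\end{cases}$$

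When the parameters of the model are known, this gives a nonasymptotic confidence interval for the reach.

## 5. Minimax Estimates

For a model $\mathcal Q$, let
$$R_n(\mathcal Q)=\inf_{\hat\tau}\sup_{Q\in\mathcal Q}\mathbb E_{Q^n}\Big|\frac1{\hat\tau}-\frac1{\tau_M}\Big|^p.$$
The next result shows that Theorem 4.3 is sharp in both $n$ and $t$. Its proof is the two-point argument of [1, 4], carried out for real $\beta$ and varying $t$.

**Theorem 5.1.** *Given $d,\beta,\tau_{\min}$, let $L$ be large enough, and let $f_{\min}>0$ and $\alpha\ge0$ be small enough. For $1\le t\le cn$, every estimator satisfies*
$$\sup_{Q\in\mathcal Q_\beta}Q^n\Big(\Big|\frac1{\hat\tau}-\frac1{\tau_M}\Big|\ge c(t/n)^{(\beta-2)/d}\Big)>e^{-t}.$$
*The same holds over $\mathcal Q^\alpha_\beta$ with the exponent $\beta/d$. Both bounds remain true if tangent spaces are observed.*

Integrating Theorem 4.3 and taking $t=1$ in Theorem 5.1 gives the exact rates.

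**Corollary 5.2.** *Under the same assumptions, for $n$ large enough,*
$$R_n(\mathcal Q_\beta)\asymp n^{-p(\beta-2)/d}\qquad\text{and}\qquad R_n(\mathcal Q_\beta^\alpha)\asymp n^{-p\beta/d}.$$

By Proposition 2.3, Theorem 4.3 also applies to the model of [1]. There it replaces the upper bound $n^{-2p/(3d-1)}$ of [1, Theorem 5.1] with $n^{-p/d}$, which matches the lower bound of [1, Proposition 5.6].

## 6. Unknown Smoothness and Dimension

We now read the error bars from the second half of the sample. For $j=0,1,2$, let
$$\hat E_j(r)=\sup_{b,B}\ \frac1{s^j}\ \min_{\deg A<j}\ \max_{z\in\mathbb Z\cap\mathcal C_b,\ u_b(z)\in B}\big\|\operatorname{res}_b(z)-A(u_b(z))\big\|.$$
Here $b$ runs over the frames with $r_b\le r$, and $B$ over the closed balls contained in $B_b$, with $s>0$ the radius of $B$. The minimum is over polynomials $A:V_b\to V_b^\perp$, with $A=0$ if $j=0$. An empty maximum is zero. Let $\hat K_{d,m}$ be the statistic (4.1) with the error bars
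$$\epsilon_{a,j}=8m^4\hat E_j(r_a).\tag{6.1}$$

**Lemma 6.1.** *Let $Q\in\mathcal Q_\beta$ and $m\ge k$. The error bars (6.1) satisfy (4.3) almost surely. For each $\rho\ge n^{-1/d}$, they satisfy (4.2) with probability at least $1-Ce^{-cn\rho^d}$.*

Some patches will have errors that fall in holes of $\mathbb Z$ and go undetected. However, $\hat E_j(r)$ pools all frames of radius at most $r$. For each dyadic level of error, it is therefore enough to detect one frame of least radius that reaches this level. Larger errors extend over larger regions, so the failure probabilities are summable over the levels.

**Proposition 6.2.** *Let $Q\in\mathcal Q_\beta$, $m\ge k$ and $1\le t\le cn$. With probability at least $1-e^{-t}$,*
$$\Big|\hat K_{d,m}-\frac1{\tau_M}\Big|\le C(t/n)^{\beta/d}+\big(C(t/n)^{(\beta-2)/d}-\Delta_M\big)_+.$$

It remains to remove $d$ and $m$. For the dimension we use packing numbers, as in [10]. Scan the sample in order, and keep each point that is farther than $1/\log n$ from all points kept so far. If $N$ points are kept, let $\hat d$ be the integer of $\{1,\dots,D-1\}$ nearest to $\log N/\log\log n$.

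For the degree we compare successive estimators, in the spirit of Lepski [13]. Write $[x]_\delta$ for the projection of $x\in\mathbb R$ onto $[-\delta,\delta]$, and define
$$\frac1{\hat\tau_\star}=\Big(\hat K_{\hat d,2}+\sum_{m=2}^n\big[\hat K_{\hat d,m+1}-\hat K_{\hat d,m}\big]_{n^{-(m-2)/\hat d}}\Big)_+.\tag{6.2}$$
This estimator is a function of the sample alone.

**Theorem 6.3.** *Let $d<D$, $\beta>2$ and $\tau_{\min},L,f_{\min}>0$ be arbitrary, and let $Q\in\mathcal Q_\beta$. For $1\le t\le n^{1/\beta}$, with probability at least $1-e^{-t}$,*
$$\Big|\frac1{\hat\tau_\star}-\frac1{\tau_M}\Big|\le C(t/n)^{\beta/d}+\big(C(t/n)^{(\beta-2)/d}-\Delta_M\big)_+.$$
*Moreover,*
$$\mathbb E_{Q^n}\Big|\frac1{\hat\tau_\star}-\frac1{\tau_M}\Big|^p\le\begin{cases}Cn^{-p(\beta-2)/d}&\text{in all cases,}\\[2pt] Cn^{-p\beta/d}&\text{if }\Delta_M\ge C(\log n/n)^{(\beta-2)/d}.\end{cases}$$

Theorem 4.3 needed no gap for the faster rate. When the smoothness is unknown, a gap is unavoidable.

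**Proposition 6.4.** *Let $\bar\beta=\max(\beta,4)$ and $\beta'>\bar\beta$. For $L$ large enough and $f_{\min}$ small enough, there is $c>0$, depending also on $\beta'$, with the following property. If $\alpha_n=c(\log n/n)^{(\bar\beta-2)/d}$, then no sequence of estimators has maximal risk both $O(n^{-p(\beta'-2)/d})$ over $\mathcal Q_{\beta'}$ and $O(n^{-p\beta/d})$ over $\mathcal Q_\beta^{\alpha_n}$.*

For $\beta\ge4$, the gap condition of Theorem 6.3 is thus optimal up to its constant, logarithm included.

## 7. Conclusion and Open Questions

We have found the minimax rates of reach estimation for noiseless samples, in both geometric regimes and for every smoothness above two, and we have attained them adaptively. The following questions remain.

- For $2<\beta<4$, we only locate the smallest gap compatible with adaptation between $(\log n/n)^{2/d}$ and $(\log n/n)^{(\beta-2)/d}$.
- Our constants are large, and we have not tried to make the estimators fast. A practical procedure with the same guarantees would be useful.
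- We do not treat noisy observations or limit distributions, two further problems raised in [1].

## Appendix A. Results on the Model and on Patches

### A.1. Comparison of Models

*Proof of Proposition 2.3.* It is enough to check (2.3) for $\|z\|$ below a fixed radius. Indeed, its left side is at most $\|z\|+L\sum_{j=2}^k\|z\|^j$, which is $O(\|z\|^\beta)$ beyond that radius. Item 3 then follows by truncating the polynomial.

Item 2 follows from [3, Lemma 2]. That lemma writes $M$, in a ball of fixed radius around $q$, as the graph over $T_qM$ of a polynomial with bounded terms of degrees $2,\dots,\beta-1$, plus a remainder $O(\|v\|^\beta)$. Its constants do not depend on $D$.

For item 1, let $z\in M-q$ with $\|z\|\le\tau_{\min}$. Join $q$ to $q+z$ by a unit speed geodesic of length $s\le2\|z\|$ and initial velocity $v$. Then $z=sv+\frac12II_q(sv,sv)+O(s^3)$. Hence $\pi_Tz=sv+O(s^3)$, and $\pi_{T^\perp}z=\frac12II_q(\pi_Tz,\pi_Tz)+O(\|z\|^3)$. ∎

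### A.2. Local Graphs

*Proof of Lemma 3.2.* **The graph.** For $y,y'\in M$ within distance $2r$ of $x$, (2.2) gives $\|\pi_V-\pi_{T_yM}\|\le3/10$. Together with (2.1), this yields
$$\|\pi_{V^\perp}(y'-y)\|\le\Big(\frac3{10}+\frac{4r}{2\tau_M}\Big)\|y'-y\|\le\frac12\|y'-y\|.$$
Hence $\|\pi_V(y'-y)\|\ge\frac{\sqrt3}2\|y'-y\|$.

Let $W$ be the intersection of $M$ with the open ball of center $x$ and radius $2r$. The map $y\mapsto\pi_V(y-x)$ is an injective local $\mathcal C^2$ diffeomorphism from $W$ to $V$, so its image is open. By the last inequality and the compactness of $M$, the image is also relatively closed in $\{u\in V:\|u\|<\sqrt3r\}$. It therefore contains this ball.

The inverse map defines $g$, which is $1$-Lipschitz and vanishes at $0$. Its graph over $\mathcal B_V(0,r)$ lies in the cylinder, and $M\cap\mathcal C(x,V,r)\subset W$. This proves the first claim.

**The expansion.** Let $q=x+u_0+g(u_0)$ and $T=T_qM$. The restriction $\pi_V:T\to V$ has an inverse $J$ of norm at most $2$. Let $z\in M-q$ with $\|z\|\le1$, and put $v=\pi_Vz$. Since $I-J\pi_V$ vanishes on $T$, (2.3) gives
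$$z=Jv+\Gamma(z)+O(\|z\|^\beta),\qquad\Gamma(z)=(I-J\pi_V)\sum_{j=2}^kA_j(\pi_Tz,\dots,\pi_Tz).$$
In this step, implied constants depend only on $\beta$ and $L$.

Define $z_1=Jv$ and $z_{i+1}=Jv+\Gamma(z_i)$. On bounded sets, $\Gamma(z)-\Gamma(z')=O((\|z\|+\|z'\|)\|z-z'\|)$. By induction, $z-z_i=O(\|z\|^{\min(i+1,\beta)})$ for $i\le k$.

Now $z_k$ is a polynomial in $v$, whose degree and multilinear coefficients are bounded in terms of $\beta$ and $L$. Dropping its terms of degree above $k$ costs $O(\|v\|^{k+1})=O(\|z\|^\beta)$. After projection onto $V^\perp$, we obtain a polynomial $H$ of degree at most $k$, with bounded coefficients, such that $\pi_{V^\perp}z=H(v)+O(\|z\|^\beta)$.

Take $z=u-u_0+g(u)-g(u_0)$, so that $\|z\|\le2\|u-u_0\|\le1$, and set $H_{u_0}(u)=g(u_0)+H(u-u_0)$. The required inequality follows, and it also holds in a full neighborhood of $u_0$. As $\beta>2$, the maps $g$ and $H_{u_0}$ agree to second order at $u_0$. This also bounds $\mathrm d^2g$.

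**Small frames.** Let $(x,V,r)$ be a small frame and $v\in V$ a unit vector. Some $y\in\mathbb Y$ in the cylinder satisfies $\|y-x-rv\|\le r/8$. By (2.1), $\operatorname{dist}(y-x,T_xM)\le r^2/\tau_M\le r/20$. Thus $\operatorname{dist}(v,T_xM)\le1/8+1/20<1/5$. ∎

### A.3. Polynomial Fits

Kellogg's inequality [11] states that $\sup\|\nabla P\|\le m^2\sup|P|$ on the Euclidean unit ball, for every real polynomial $P$ of degree at most $m$. By scaling, iterating and testing against unit vectors, a vector-valued polynomial of degree at most $m$ satisfies $\sup_B\|\mathrm d^jP\|\le(m^2/s)^j\sup_B\|P\|$ on any ball $B$ of radius $s$.

If $S$ is an $\eta s$-net of $B$, the case $j=1$ gives $\sup_B\|P\|\le\sup_S\|P\|+\frac12\sup_B\|P\|$. Therefore
$$\sup_B\|\mathrm d^jP\|\le(m^2/s)^j\sup_B\|P\|\le2(m^2/s)^j\sup_S\|P\|.\tag{A.1}$$

*Proof of Proposition 3.3.* The set $S=u_a(\mathbb Y\cap\mathcal C_a)$ is an $\eta r_a$-net of $B_a$. The polynomial $H_0$ fits $g_a$ within $\Lambda_0r_a^\beta$ on $S$, and so does $P_a$ by minimality. By (A.1), $\|P_a-H_0\|\le4\Lambda_0r_a^\beta$ on $B_a$, whence $E_{a,0}\le5\Lambda_0r_a^\beta$.

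For any $u_0\in B_a$, it follows that $\|H_{u_0}-P_a\|\le(5+2^\beta)\Lambda_0r_a^\beta$ on $B_a$. Apply the first inequality of (A.1) to $H_{u_0}-P_a$ and evaluate at $u_0$, where $H_{u_0}$ agrees with $g_a$ to second order. ∎

### A.4. Sampling

Let $\omega_d$ be the volume of the unit ball of $\mathbb R^d$.

**Lemma A.1.** *Let $(x,V,r)$ be fixed and as in Lemma 3.2. Let $B\subset\mathcal B_V(0,r)$ be a ball of radius $s$, and let $0<\zeta\le1$. Draw $n'$ independent points from $Q$, and map those in $\mathcal C(x,V,r)$ to $V$ by $y\mapsto\pi_V(y-x)$. The images contain a $\zeta s$-net of $B$, except with probability at most*
$$(5/\zeta)^d\exp\big(-n'f_{\min}\omega_d(\zeta s/4)^d\big).$$

*Proof.* Choose a $\zeta s/2$-net of $B$ with at most $(5/\zeta)^d$ points. For each of its points $u$, the set $B\cap\mathcal B_V(u,\zeta s/2)$ contains a ball of radius $\zeta s/4$. Projections do not increase volume, so the graph of $g$ over this ball has mass at least $f_{\min}\omega_d(\zeta s/4)^d$. It suffices that each of these pieces receives a point. ∎

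*Proof of Lemma 3.4.* Let $T=T_qM$ and $\zeta=\eta/(16\sqrt d)$. Apply Lemma A.1 to $(q,T,2r)$. With the stated probability, the projections of $\mathbb Y\cap\mathcal C(q,T,2r)$ form a $\zeta r$-net of $\mathcal B_T(0,2r)$. By (2.1), these sample points lie within $4r^2/\tau_M\le\zeta r$ of $q+T$. So every point of $q+\mathcal B_T(0,2r)$ is within $2\zeta r$ of $\mathbb Y$.

Let $e_1,\dots,e_d$ be an orthonormal basis of $T$. Pick $x,y_1,\dots,y_d\in\mathbb Y$ within $2\zeta r$ of $q,q+re_1,\dots,q+re_d$ respectively. The linear map $e_i\mapsto(y_i-x)/r$ is within $4\sqrt d\zeta<1$ of the inclusion of $T$. Its image $V$ thus has dimension $d$, and $\|\pi_V-\pi_T\|\le4\sqrt d\zeta$.

Let $v\in\mathcal B_V(0,r)$ and $v'=(1-\eta/2)v$. Comparing $x+v'$ with $q+\pi_Tv'$, we find $y\in\mathbb Y$ with
$$\|y-x-v'\|\le(4+4\sqrt d)\zeta r\le\eta r/2.$$
Then $y\in\mathcal C(x,V,r)$ and $\|y-x-v\|\le\eta r$. Hence $(x,V,r)$ is a frame, and it sees $q$. ∎

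## Appendix B. Analysis of the Estimator

If $A,A':V\to V^\perp$ are linear maps with graphs $G_A,G_{A'}$, then
$$\|\pi_{G_A}-\pi_{G_{A'}}\|\le\|A-A'\|,\tag{B.1}$$
because $\operatorname{dist}(v+Av,G_{A'})\le\|A-A'\|\,\|v+Av\|$. For a site $(a,u)$ with $a$ small, let $y_{a,u}=x_a+u+g_a(u)\in M$. This point is within $E_{a,0}$ of $\hat y_{a,u}$. By (B.1), the projection onto its tangent space is within $E_{a,1}$ of $\pi_{\hat T_{a,u}}$. If $a$ sees $q$, then $q=y_{a,u}$ for $u=u_a(q)$.

### B.1. Global Case

*Proof of Proposition 4.1.* **1.** We may assume $S_{\rm glob}>0$, so that $\sigma<1/\sqrt2$. Put $y=y_{a,u}$, $w=y_{b,v}-y$, and
$$\delta=(E_{a,0}-\epsilon_{a,0})_++(E_{b,0}-\epsilon_{b,0})_+.$$
Then $\|w-\hat w\|\le\epsilon+\delta$. Condition (4.2), Proposition 3.3 and $\ell\ge\max(r_a,r_b)$ give $\delta\le4\Lambda\min(\rho,\ell)^\beta$. Hence
$$\xi:=2\Lambda\rho^{\beta-1}+2\delta/\ell\le10\Lambda\rho^{\beta-1}.$$
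For $\rho\le c$, we have $\sigma+\xi\le4/5$ and $\delta\le\tau_M/5$. In particular $\epsilon+\delta<\ell$, so $w\ne0$.

The unit vectors $w/\|w\|$ and $\hat w/\ell$ differ by at most $2(\epsilon+\delta)/\ell$. Using (4.2) with $j=1$, we get
$$\theta:=\|\pi_{T_yM}w\|/\|w\|\le\sigma+\xi\le4/5.$$
Formula (2.1) now gives
$$\ell+\epsilon+\delta\ge\|w\|\ge2\tau_M\sqrt{1-\theta^2}.$$
A first consequence is $\ell+\epsilon\ge\tau_M$. Since $\sqrt{1-\theta^2}\ge1-\theta^2\ge1-2\sigma^2-2\xi^2$, a second is
$$S_{\rm glob}\le\frac1{\tau_M}+\frac{\delta/\tau_M+4\xi^2}{\ell+\epsilon}\le\frac1{\tau_M}+C(\rho^\beta+\rho^{2\beta-2}).$$
This proves the claim, because $2\beta-2>\beta$.

**2.** Choose sites of the two given frames with $y_{a,u}=q_1$ and $y_{b,v}=q_2$. The vector $w=q_2-q_1$ has length $2\tau_M$ and is normal to $T_{q_1}M$. By Proposition 3.3, $\|\hat w-w\|\le2\Lambda r^\beta$. So $\ell\ge\tau_M\ge r$ for $r\le c$, and the score is defined. Furthermore,
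$$\|\pi_{\hat T_{a,u}}\hat w\|/\ell\le E_{a,1}+\|\hat w-w\|/\ell\le Cr^{\beta-1}.$$
With (4.3), we obtain $\sigma\le Cr^{\beta-1}$ and $\ell+\epsilon\le2\tau_M+Cr^\beta$. Thus $S_{\rm glob}\ge1/\tau_M-Cr^\beta$. The truncation level is at least $1/\tau_M$, so $\hat K$ satisfies the same bound. ∎

### B.2. Local Case

*Proof of Proposition 4.2.* At a point where a map has first and second differentials $A$ and $F$, its graph has maximal curvature
$$\mathcal K(A,F)=\max_{\|v\|=1}\frac{\|\pi_{G_A^\perp}F(v,v)\|}{1+\|Av\|^2}.$$
The function $s\mapsto1/(1+s^2)$ is $1$-Lipschitz. Hence, by (B.1),
$$|\mathcal K(A,F)-\mathcal K(A',F')|\le\|F-F'\|+2\|F\|\,\|A-A'\|.$$
For $y=y_{a,u}$, this reads
$$|\hat\kappa_{a,u}-\kappa_y|\le E_{a,2}+2\|\mathrm d_u^2P_a\|E_{a,1}.$$
Also $\|\mathrm d_u^2P_a\|\le\Lambda_0+\Lambda$, by Lemma 3.2 and Proposition 3.3. Item 1 now follows from (4.2). For item 2, take the site with $y=q$. Proposition 3.3 and (4.3) give $S_{\rm loc}\ge\kappa_q-Cr^{\beta-2}$, and the truncation level is at least $1/\tau_M\ge\kappa_q$. ∎

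### B.3. Deviation Bounds

*Proof of Theorem 4.3.* The error bars satisfy (4.3). By Proposition 3.3, they also satisfy (4.2) with $\rho=0$. So all scores formed from small frames are at most $1/\tau_M$. The other terms of (4.1) are truncated below $1/\tau_M$. Hence $\hat K\le1/\tau_M$.

Let $r$ be a power of $2$ between $C_1(t/n)^{1/d}$ and $2C_1(t/n)^{1/d}$, with $C_1\ge1$ a large constant. If $r>c$, the bounds are trivial, as $0\le1/\tau_M-\hat K\le1/\tau_{\min}$. Otherwise, by Lemma 3.4, any two fixed points are both seen by frames of radius $r$ with probability at least $1-e^{-t}/2$.

If $M$ has a bottleneck, apply Proposition 4.1(2) to it. If not, Theorem 2.1 provides $q$ with $\kappa_q=1/\tau_M$, and we apply Proposition 4.2(2). ∎

## Appendix C. Adaptation

### C.1. Calibration of the Error Bars

*Proof of Lemma 6.1.* Let $a$ be small. Every frame $b$ with $r_b\le r_a$ is then small, and $\operatorname{res}_b(z)=(g_b-P_b)(u_b(z))$ for $z\in\mathbb Z\cap\mathcal C_b$. In the definition of $\hat E_j$, take for $A$ the Taylor polynomial of degree $j-1$ of $g_b-P_b$ at the center of $B$. This gives
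$$\hat E_j(r_a)\le\max_{r_b\le r_a}E_{b,j}\le\Lambda r_a^{\beta-j},$$
which is (4.3).

To prove (4.2), fix $j$ and condition on $\mathbb Y$. The frames, the patches and their errors are now deterministic. For $i\ge0$, put
$$\rho_i=2^{i/(\beta-j)}\rho,\qquad\lambda_i=2\Lambda\rho_i^{\beta-j}=2^i\lambda_0.$$
For each $i$ such that some small frame $b$ has $E_{b,j}\ge\lambda_i$, choose such a frame $b_i$ of least radius. Proposition 3.3 forces $\rho_i\le r_{b_i}$. We can therefore choose a ball $B_i\subset B_{b_i}$ of radius $\rho_i$ that contains a point $u_i$ where the supremum $E_{b_i,j}$ is attained.

Let $\Omega$ be the event that, for every such $i$, the set $u_{b_i}(\mathbb Z\cap\mathcal C_{b_i})$ contains an $\eta\rho_i$-net of $B_i$. By Lemma A.1, and because $n\rho^d\ge1$,
$$\mathbb P(\Omega^c\mid\mathbb Y)\le\sum_{i\ge0}C\exp\big(-cn\rho^d2^{id/(\beta-j)}\big)\le Ce^{-cn\rho^d}.$$

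Assume that $\Omega$ holds. Fix $i$ and write $b=b_i$. By definition of $\hat E_j$, some polynomial $A$ of degree less than $j$ satisfies $\|g_b-P_b-A\|\le\rho_i^j\hat E_j(r_b)$ on the net. On $B_i$, we also have $\|g_b-H_{u_i}\|\le\Lambda_0(2\rho_i)^\beta$.

The polynomial $H_{u_i}-P_b-A$ has degree at most $m$, and its $j$-th differential at $u_i$ is that of $g_b-P_b$. By (A.1),
$$\lambda_i\le E_{b,j}\le2m^4\big(\hat E_j(r_b)+2^\beta\Lambda_0\rho_i^{\beta-j}\big)\le2m^4\hat E_j(r_b)+\lambda_i/2.$$
Thus $\lambda_i\le4m^4\hat E_j(r_{b_i})$.

Finally, let $a$ be any small frame. If $E_{a,j}<\lambda_0$, then (4.2) holds for $a$. Otherwise $\lambda_i\le E_{a,j}<2\lambda_i$ for some $i$, and $r_{b_i}\le r_a$ by the choice of $b_i$. Since $\hat E_j$ is nondecreasing,
$$E_{a,j}<2\lambda_i\le8m^4\hat E_j(r_a)=\epsilon_{a,j}.$$
A union bound over $j=0,1,2$ completes the proof. ∎

*Proof of Proposition 6.2.* Take $\rho=r$, with $r$ as in the proof of Theorem 4.3. The assumption $t\le cn$ makes $r$ as small as required. For $C_1$ large, (4.2) holds with probability at least $1-e^{-t}/2$. The first items of Propositions 4.1 and 4.2, together with the truncation, then give
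$$\hat K_{d,m}-1/\tau_M\le\max\big(Cr^\beta,\ Cr^{\beta-2}-\Delta_M\big).$$
For the other direction, use (4.3) and Lemma 3.4. With probability at least $1-e^{-t}/2$, the difference $1/\tau_M-\hat K_{d,m}$ is at most $Cr^\beta$ if $\Delta_M>0$, by Theorem 2.1 and Proposition 4.1(2). It is at most $Cr^{\beta-2}$ if $\Delta_M=0$, by Proposition 4.2(2). ∎

### C.2. Dimension and Degree

*Proof of Theorem 6.3.* We always have $0\le1/\hat\tau_\star\le2n$. After enlarging $C$, we may therefore assume that $n$ exceeds any constant depending on the model and on $p$.

**The dimension.** Put $\varepsilon=1/\log n$. By Lemma 3.2, a ball of radius $\varepsilon/2$ centered on $M$ has mass at least $f_{\min}\omega_d(\varepsilon/4)^d$. The balls of this radius around the kept points are disjoint, so $N\le C\varepsilon^{-d}$.

Next, apply Lemma A.1 to $(q,T_qM,r_0)$, with $q\in M$ fixed and $r_0=\min(\tau_{\min}/20,1/4)$. Except with probability $C\varepsilon^{-d}e^{-cn\varepsilon^d}$, the projected sample contains an $\varepsilon$-net of $\mathcal B_{T_qM}(0,r_0)$. The balls of radius $2\varepsilon$ around the projections of the kept points then cover this ball. So $N\ge c\varepsilon^{-d}$, and $\hat d=d$ for large $n$.

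**Low degrees.** Let $2\le m<k$. By Proposition 2.3(3), Proposition 6.2 applies with smoothness $m+1$ to both $\hat K_{d,m}$ and $\hat K_{d,m+1}$. We use it with $n^{1/k}$ in place of $t$. Except with probability $2\exp(-n^{1/k})$, and for large $n$,
$$|\hat K_{d,m+1}-\hat K_{d,m}|\le Cn^{-(1-1/k)(m-1)/d}\le n^{-(m-2)/d}.$$
When this holds for all such $m$, the terms with $m<k$ in (6.2) are not clipped, and they telescope. Since $k<\beta$ and $t\le n^{1/\beta}$, the exceptional events so far have total probability at most $e^{-t}/2$.

**High degrees.** When $\hat d=d$, the terms with $m\ge k+3$ contribute at most $2n^{-(k+1)/d}\le2n^{-\beta/d}$ in absolute value. Outside the exceptional events, we thus have
$$\Big|\frac1{\hat\tau_\star}-\frac1{\tau_M}\Big|\le2\sum_{m=k}^{k+3}\Big|\hat K_{d,m}-\frac1{\tau_M}\Big|+2n^{-\beta/d}.$$
Apply Proposition 6.2 to these four degrees, with $t+\log8$ in place of $t$. This proves the deviation bound.

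**Moments.** Integrate the deviation bound up to $t_n=p(1+\beta/d)\log n$. The remaining event contributes at most $(2n+1/\tau_{\min})^pe^{-t_n}\le Cn^{-p\beta/d}$. Under the gap condition, with a large enough constant, the positive part in the deviation bound vanishes for all $t\le t_n$. Both risk bounds follow. ∎

## Appendix D. Minimax Lower Bounds

We use Le Cam's lemma [15] in the following form. Suppose that two distributions are at total variation distance at most $v$, and that their inverse reaches differ by at least $2\delta$. Then, under one of them, any given estimator based on $n$ observations errs by at least $\delta$ with probability at least $(1-v)^n/2$.

### D.1. Construction of the Hypotheses

All our hypotheses are uniform distributions on hypersurfaces of $\mathbb R^{d+1}\subset\mathbb R^D$. Let $(M_s)$ be a smooth family of closed connected embedded $\mathcal C^\infty$ hypersurfaces, indexed by a compact interval that may be a single point. Assume that near a point $q$ they all coincide with the graph of one function $G$ over the tangent hyperplane at $q$.

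Fix $b\ge\beta$ and a smooth function $\phi$ supported in the unit ball of $\mathbb R^d$. Let $M_s^\rho$ be obtained by replacing $G$ with $G+\rho^b\phi(\cdot/\rho)$, and put $M_s^0=M_s$.

**Lemma D.1.** *For $\rho$ in some interval $[0,\rho_0]$, the following hold.*

1. *The reach and the maximal curvature of $M_s^\rho$ are continuous in $(s,\rho)$.*
2. *The $M_s^\rho$ have bounded volumes and satisfy (2.3) with a common $L$.*
3. *The uniform distributions on $M_s$ and $M_s^\rho$ are at total variation distance at most $C_0\rho^d$, for some constant $C_0$. So are the corresponding distributions of a point together with its tangent space.*

*Proof.* The $j$-th derivatives of the perturbation are $O(\rho^{b-j})$. It therefore tends to zero in $\mathcal C^2$ and stays bounded in $\mathcal C^{k,\beta-k}$. In particular, two hypersurfaces with close parameters are images of each other under ambient diffeomorphisms that are $\mathcal C^2$-close to the identity. The continuity of the curvature follows.

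For the reach, we use [8, Theorem 4.19]: if $\Phi,\Phi^{-1},\mathrm d\Phi$ have Lipschitz constants $l_1,l_2,l_3$, then $\tau_{\Phi(M)}\ge\tau_M/((l_1+l_3\tau_M)l_2^2)$. Applying this in both directions proves item 1.

By compactness and the inverse function theorem, each $M_s^\rho$ is locally a graph over each of its tangent spaces, on a ball of fixed radius and with bounded $\mathcal C^{k,\beta-k}$ norm. Taylor's formula gives item 2. Item 3 holds because the two hypersurfaces, and their tangent spaces, coincide outside sets of volume $O(\rho^d)$. ∎

We also need hypersurfaces with a positive gap. Let $S$ be obtained from the unit sphere of $\mathbb R^d\times\mathbb R$ by smoothly flattening a small neighborhood of one point of the equator. Let $\chi:\mathbb R^d\to[0,1]$ be smooth and supported in $\{\|x\|\le1/2\}$, with $\chi(0)=1$. Define
$$S_s=\{(x,(1-s\chi(x))z):(x,z)\in S\},\qquad0\le s<1.$$
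Over $\{\|x\|\le1/2\}$, this hypersurface consists of the two graphs $\pm(1-s\chi(x))\sqrt{1-\|x\|^2}$. Elsewhere it equals $S$. Its curvature is thus bounded uniformly in $s$. On the other hand, (2.1) at the two poles gives $\tau_{S_s}\le1-s$. Hence $\Delta_{S_s}>0$ for $s$ close to $1$.

Finally, let $\phi_0$ be a smooth function supported in the unit ball, with $\phi_0(x)=\|x\|^2/2$ for $\|x\|\le1/2$.

### D.2. Known Smoothness

*Proof of Theorem 5.1.* Take $b=\beta$.

For the first bound, let $M$ be a sphere of radius $2\tau_{\min}$, with the vertical axis at $q$ pointing to its center, and take $\phi=\phi_0$. The curvature of $M^\rho$ at $q$ is $1/\tau_M+\rho^{\beta-2}$. Hence $1/\tau_{M^\rho}-1/\tau_M\ge\rho^{\beta-2}$.

For the second bound, let $M$ be a dilate of some $S_s$, with $\Delta_M>0$ and $\tau_M\ge2\tau_{\min}$. It has a bottleneck $(q_1,q_2)$. Take $q=q_1$, with the vertical axis pointing to $q_2$, and take $\phi$ equal to $1$ near the origin. The perturbation moves $q_1$ by $\rho^\beta$ towards $q_2$ and preserves its tangent space. By (2.1), $\tau_{M^\rho}\le\tau_M-\rho^\beta/2$. For small $\rho$, Lemma D.1 gives $\Delta_{M^\rho}\ge\Delta_M/2$. So both manifolds have a bottleneck and a gap of at least $\alpha$, provided $\alpha\le\Delta_M/2$.

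In both cases, Lemma D.1 places the two uniform distributions in the required model, for $L$ large and for $f_{\min}$ and $\rho$ small. Choose $\rho$ with $C_0\rho^d=t/(8n)$. Le Cam's lemma gives an error probability of at least $\frac12e^{-t/4}$, which exceeds $e^{-t}$ for $t\ge1$. ∎

### D.3. Unknown Smoothness

*Proof of Proposition 6.4.* We build a hypersurface with a single point of maximal curvature, lower this maximum slightly, and tune a bottleneck to a level between the old and the new maximum.

The Hessian of $e^{-\|x\|^2/2}$ has norm at most $e^{-\|x\|^2/2}\max(1,\|x\|^2-1)$. Cutting this Gaussian off far from the origin gives a smooth compactly supported function $G$, equal to it on the unit ball, with
$$\|\mathrm d_xG\|\le3/4,\qquad\|\mathrm d_x^2G\|\le1-\min(\|x\|,1)^2/4,\qquad\mathrm d_0^2G=-I.$$
Let $M_s$ be obtained from the dilate $\lambda S_s$ by placing the graph of $G$ at the center of its flat part. We fix $\lambda$ so large that the curvature is at most $1/2$ away from this graph, for all $s$. We also require that, in every ball of radius $5$ centered on $M_0$, the hypersurface $M_0$ is contained in the graph of a $3/4$-Lipschitz function over some hyperplane. Restrict $s$ to $[0,s_1]$, where $\lambda(1-s_1)=1/2$. For all $s$, we have $1/\tau_{M_s}\ge\kappa_{M_s}=1$.

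**Lowering the curvature.** Perturb at the top of the Gaussian, with $b=\bar\beta$ and $\phi=c_0\phi_0$. Put $\gamma=c_0\rho^{\bar\beta-2}\le c_0\rho^2$, where $c_0$ and $\rho$ are small. On $\{\|x\|\le\rho/2\}$, the new Hessian is $\mathrm d^2G+\gamma I$, which has norm at most $1-\gamma$. On the rest of the graph, its norm is at most $1-\rho^2/16+C\gamma\le1-\gamma$. The curvature of a graph is at most the norm of its Hessian, with equality at a critical point. Hence $\kappa_{M_s^\rho}=1-\gamma$ for all $s$.

**Tuning the bottleneck.** On the graph of a function with Lipschitz constant below $1$, no chord is normal to the graph. So $M_0^\rho$ has no normal chord of length at most $4$. As $2\tau_{M_0^\rho}\le2/(1-\gamma)\le4$, it has no bottleneck, and Theorem 2.1 gives $1/\tau_{M_0^\rho}=1-\gamma$. At the other end, $1/\tau_{M_{s_1}^\rho}\ge2$. By continuity, some $s$ satisfies $1/\tau_{M_s^\rho}=1-\gamma/2$. For this $s$,
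$$\Delta_{M_s^\rho}=\frac\gamma2\qquad\text{and}\qquad\frac1{\tau_{M_s}}-\frac1{\tau_{M_s^\rho}}\ge\frac\gamma2.$$

**Conclusion.** A fixed dilation makes all these reaches at least $\tau_{\min}$, and only changes constants. The smooth compact family $(M_s)$ satisfies (2.3) with exponent $\beta'$ and a common $L$. Take $\rho^d=c_1\log n/n$. For a suitable $c$ and large $n$, the uniform distribution on $M_s$ lies in $\mathcal Q_{\beta'}$, and the one on $M_s^\rho$ lies in $\mathcal Q_\beta^{\alpha_n}$. By Le Cam's lemma, one of the two risks is at least a constant times
$$\gamma^p(1-C_0\rho^d)^n\gtrsim n^{-p(\bar\beta-2)/d-2C_0c_1}.$$
Since $\bar\beta-2<\min(\beta,\beta'-2)$, this is of larger order than both stated rates when $c_1$ is small enough. ∎
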